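\documentclass{elsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\qp}{{\bf q}_\parallel}
\newcommand{\eps}{\varepsilon}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}
\begin{document}
\begin{frontmatter}

\title{Exact Green's function theory for surface and impurity modes of a
transverse Ising film in a strong field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin wave spectrum of a transverse Ising film with impurity layers is
obtained without decoupling the equations of motion. The theory holds at
zero temperature, for ratios of exchange to field below a threshold that
does not depend on the number $N$ of layers. We show that the exact inverse
Green's function can be brought to tridiagonal form. As a consequence there
are exactly $N$ branches, and no two of them ever touch. For a film with one
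impurity layer we count the localized modes and find the gap at the
surface--impurity crossover, with a relative error that stays small at any
thickness. A central impurity layer raises the splitting of the two surface
modes from order $|x|^{N-3}$ to order $|x|^{(N-3)/2}$ at the crossover,
where $x$ is the exact attenuation factor per layer.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A surface or a plane of impurities in a crystal can bind excitations whose
frequencies lie outside the bulk band \cite{CT}. A film contains at least
two such planes, and the modes bound to them interact through their
exponential tails. The resulting splittings are very small in a thick film,
so that a small correction to the dynamics may change them completely.

For the Ising model in a transverse field, localized spin waves (SW) have
been studied with Green's functions at surfaces \cite{CTZ,Shiwai} and at an
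impurity layer in a semi-infinite medium \cite{Costa}. Leite, Morais,
Pereira and Costa Filho \cite{Leite} treated a film with an impurity layer
in the random phase approximation (RPA). Their numerical solutions for five
layers show a crossover, with mode repulsion, between surface and impurity
branches. They also show that the two surface branches separate near the
crossover. Later work considered pairs of point impurities \cite{Leite2},
and the polarization and damping in films with defect layers
\cite{Wess1,Wess2}. All of these calculations use a decoupling or a related
approximation whose error is not controlled.

Controlled results are available in a strong field. The ground state has a
convergent expansion \cite{KT}, and translation invariant systems have an
isolated quasi-particle band \cite{MM,DK,Yar}, which can be computed to high
order by linked-cluster methods \cite{HS}. These results do not decide the
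fate of the effects found in Ref.~\cite{Leite}. The RPA frequencies have
errors of second order in the exchange $J$, whereas the splitting of two
modes $r$ layers apart can be of order $J^r$. A general expansion allows a
direct hopping across $r$ layers of that same order, which could cancel the
splitting.

The purpose of this paper is to solve this problem for the full quantum
model, at $T=0$ and in a strong field, for any thickness and any arrangement
of impurity layers. We prove that the exact inverse Green's function is
congruent to a tridiagonal matrix whose elements are local and close to
those of the RPA (Result 3). From this we obtain a no-crossing theorem with
an explicit lower bound on every gap (Result 4), the number of localized
modes (Result 5), and formulas for the crossover gap and the splitting of
the surface modes (Result 6). To our knowledge these results are new. Two of
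the tools are not: we use the ground state representation of
Refs.~\cite{KT,MM}, in the fixed point form of Ref.~\cite{DK}, and the
method of decoupling along hyperplanes, developed for field theories and
classical spin systems in Refs.~\cite{Spencer,PL,Schor}. The versions that
we need are derived in full.

\section{Green's function formalism}

Let us take a simple cubic film of $N\geq2$ layers, each an $L\times L$
periodic lattice with $L\geq3$, and the spin-$1/2$ Hamiltonian
\begin{equation}
\Hc=-\sum_{\langle ij\rangle}J_{ij}S_i^zS_j^z-\sum_i h_iS_i^x ,
\end{equation}
where each nearest-neighbor pair is counted once. Layer $n$ has field $h_n$
and exchange $J_n$, and it is coupled to layer $n+1$ by $K_n>0$. We choose
the unit of energy, and a frequency cutoff $\omega_*$, so that
\begin{equation}
1\leq h_n\leq\kappa<\omega_*<3,\qquad |J_{ij}|\leq\eps .
\label{range}
\end{equation}
The restriction $\kappa<3$ keeps a single spin flip below the energy of
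three flips. We assume that $\eps$ is below a threshold that depends only on
$\kappa$ and $\omega_*$. The same is true of the constants $C$ and of those
implied by $O(\cdot)$; in particular, none depends on $N$, $L$ or the wave
vector. All constructions are understood to be made with a slightly larger
$\omega_*$, so that Cauchy's estimate bounds frequency derivatives up to the
cutoff.

At $T=0$ the commutator Green's function \cite{Zubarev} is
$\langle\langle S_i^z;S_j^z\rangle\rangle_\omega=-\chi_{ij}/2\pi$, with
\begin{equation}
\chi_{ij}=\langle0|S_i^z\left[(\Hc-E_0-\omega)^{-1}
+(\Hc-E_0+\omega)^{-1}\right]S_j^z|0\rangle .
\end{equation}
We set $z=\omega^2$ and $G_{ij}=2\chi_{ij}/\sqrt{h_ih_j}$, and define the
self-energy $\Sigma$ by
\begin{equation}
\Gamma\equiv G^{-1}=D-z+\Sigma(z),\qquad
D_{ij}=h_i^2\delta_{ij}-\tfrac12\sqrt{h_ih_j}\,J_{ij}.
\label{dyson}
\end{equation}
The RPA of Ref.~\cite{Leite}, taken at $T=0$, amounts to setting
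$\Sigma=0$.

Our first task is to bound $\Gamma$, also at the poles of $G$. For this
purpose each bond is given an independent complex coupling. We write
$\sigma_i=2S_i^z$ and regard a state as a function
$f=\sum_Xf_X\sigma_X$ of the spins, where $X$ is a set of sites and
$\sigma_X=\prod_{i\in X}\sigma_i$. The norm $|f|=\sum_X|f_X|$ satisfies
$|fg|\leq|f||g|$, and the corresponding norm of a matrix is its largest
absolute column sum. We also put $h(X)=\sum_{i\in X}h_i$.

Following Refs.~\cite{KT,DK}, we look for a ground state $\Psi=e^u$, where
$u$ contains only nonempty sets of even size. Reversing spin $i$ multiplies
$\Psi$ by $w_i=\exp(-2u^{(i)})$, with
$u^{(i)}=\sum_{X\ni i}u_X\sigma_X$. The Schr\"odinger equation becomes
\begin{equation}
\sum_Xh(X)u_X\sigma_X=\frac14\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j
+\frac12\sum_ih_i\left(e^{-2u^{(i)}}-1+2u^{(i)}\right)+{\rm const}.
\label{kt}
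\end{equation}
The components $X\neq\emptyset$ form a fixed point equation for $u$, which
we study in the norm $\|u\|=\max_j\sum_{X\ni j}h(X)|u_X|$. Note that
$|u^{(i)}|\leq\|u\|/2$. A term of $(u^{(i)})^k$ can contain the site $j$
only if one of its $k$ factors $\sigma_X$ does, and the sum of $h_i$ over
$i\in X$ then supplies $h(X)$. The terms of degree $k\geq2$ therefore
contribute at most
\[
\frac12\,\frac{2^k}{k!}\,k\,\|u\|\left(\frac{\|u\|}{2}\right)^{k-1}
=\frac{\|u\|^k}{(k-1)!}.
\]
Thus the ball of radius $r$ is mapped into that of radius
$3\eps/2+r(e^r-1)$. The same multilinear estimate bounds the Lipschitz
constant by $e^r-1+re^r$. For $r=3\eps$ the map is a contraction, and its
fixed point is analytic in the couplings. For real couplings $\Psi$ is
positive, so it is the unique ground state by the Perron--Frobenius theorem.

The operator $\Lc f=\Psi^{-1}(\Hc-E_0)(f\Psi)$ acts as
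$\Lc\sigma_X=\sum_{i\in X}h_iw_i\sigma_X$. Since
$|w_i-1|\leq\delta\equiv e^{3\eps}-1$, we have
\begin{equation}
\Lc=\Lc_0+V,\qquad \Lc_0\sigma_X=h(X)\sigma_X,\qquad
|Vf|\leq\delta\,|\Lc_0f| .
\label{rel}
\end{equation}
Let $\langle f\rangle$ be the average with weight $\Psi^2$. The identity
$\langle\Lc\sigma_X\rangle=0$ gives
$\langle\sigma_X\rangle=-\langle V\sigma_X\rangle/h(X)$ for
$X\neq\emptyset$. By Eq.~(\ref{rel}) this linear system is a contraction in
the maximum norm. It defines the averages analytically for complex
couplings, and shows that $|\langle\sigma_X\rangle|\leq\delta$.

From now on $\Lc$ acts on functions that are odd under reversal of all the
spins. Let $P$ project onto the single spins $\sigma_i$, and let $Q=1-P$
project onto the sets with $|X|\geq3$. For real couplings,
\begin{equation}
\chi=\tfrac14\,\Phi\left[(\Lc-\omega)^{-1}+(\Lc+\omega)^{-1}\right]P,
\qquad (\Phi f)_i=\langle\sigma_if\rangle .
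\label{chi}
\end{equation}
To bound $\Phi$, we use the symmetry of $\Lc$ with respect to the average:
\begin{equation}
\langle\sigma_i\,\Lc g\rangle=h_i\langle w_i\sigma_ig\rangle
=h_i\sum_{X\ni i}g_X\langle w_i\sigma_{X\setminus i}\rangle\equiv(Bg)_i .
\end{equation}
The sets that do not contain $i$ drop out because $\Psi^2w_i$ is even in
$\sigma_i$. The last average differs by at most $2\delta$ from $1$ if
$X=\{i\}$, and from $0$ otherwise. Hence
$|(B-P\Lc_0)g|\leq2\delta|\Lc_0g|$, and $\Phi=B\Lc^{-1}=P+O(\eps)$. With
this expression for $\Phi$, Eq.~(\ref{chi}) extends to complex couplings.

Now let $|\omega|\leq\omega_*$ and ${\rm Re}\,\omega>-1/2$. Then
$|h(X)+\omega|\geq h(X)/2$ for every odd set, and
$|h(X)-\omega|\geq(1-\omega_*/3)h(X)$ if $|X|\geq3$. By Eq.~(\ref{rel}),
both $\Lc+\omega$ and $Q(\Lc-\omega)Q$ can be inverted by geometric series.
We define
\begin{equation}
Y=P-[Q(\Lc-\omega)Q]^{-1}QVP,\qquad M=P(\Lc-\omega)Y .
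\end{equation}
They satisfy $(\Lc-\omega)Y=M$, $|\Lc_0(Y-P)|=O(\eps)$ and
$M=\hat h-\omega+O(\eps)$, where $\hat h={\rm diag}(h_i)$. Multiplying
Eq.~(\ref{chi}) by $M$, we find
\begin{equation}
\chi M=\tfrac14\,\Phi\left[Y+(\Lc+\omega)^{-1}M\right]
=\frac{\hat h}{2(\hat h+\omega)}+O(\eps)\equiv\Xi .
\end{equation}
The matrix $\Xi$ has a bounded inverse, so $\chi^{-1}=M\Xi^{-1}$ is analytic
and bounded. It is even in $\omega$ where $|{\rm Re}\,\omega|<1/2$, and so
it extends to a function of $z$ in the whole disc. Finally,
$\det(\Lc-\omega)=\det[Q(\Lc-\omega)Q]\det M$. We have proved:

\result{1}{There is an $\eps_1>0$ such that, for complex
$|J_{ij}|\leq\eps_1$ and $|z|\leq\omega_*^2$, the matrix $\Gamma$ is
analytic and has norm at most $C$. For real couplings the zeros of
$\det\Gamma$, with their multiplicities, are the squared excitation energies
of all the odd states below $\omega_*$.}

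Next we determine the structure of $\Sigma$ by decoupling, as in
Refs.~\cite{Spencer,PL,Schor}. Divide the sites into two parts, $1$ and $2$,
and multiply all the couplings between them by $\lambda$. Reversing the
spins of part $1$ changes the sign of $\lambda$. Hence the block
$\Gamma_{12}$ is odd in $\lambda$, while $\Gamma_{11}$ and $\Gamma_{22}$ are
even. At $\lambda=0$ the diagonal blocks are those of the isolated parts.

For real couplings and imaginary $\omega$, $\chi_{ij}$ is the Fourier
transform of the imaginary-time ordered correlation
$c_{ij}(\tau)=\langle{\rm T}S_i^z(\tau)S_j^z(0)\rangle$. At $\lambda=0$ the
two parts are independent and each has $\langle S^z\rangle=0$. First-order
perturbation theory thus gives, for $i$ in part $1$ and $j$ in part $2$,
\[
\partial_\lambda c_{ij}(\tau)\big|_{\lambda=0}
=\sum_{k\in1,\,l\in2}J_{kl}\int d\tau'\,c_{ik}(\tau-\tau')\,c_{lj}(\tau').
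\]
It follows that $\chi_{12}=\lambda\chi_{11}J_{12}\chi_{22}+O(\lambda^3)$,
and so $(\chi^{-1})_{12}=-\lambda J_{12}+O(\lambda^3)$. The linear term is
exactly the one contained in $D$. Therefore
\begin{equation}
\Sigma_{12}=O(\lambda^3)\qquad\mbox{across every cut.}
\label{cut}
\end{equation}
By analyticity this holds in the whole domain of Result 1.

These properties restrict the Taylor series of $\Sigma_{ij}$ in the
couplings. The bonds in any term must form a connected cluster that contains
$i$ and $j$. For $i\neq j$, Eq.~(\ref{cut}) excludes terms of degree less
than three. For $i=j$, every site must meet an even number of bonds, counted
with multiplicity, so the only terms of degree less than three are the
$J_{ik}^2$. Their coefficients follow from the problem of two spins, with
fields $h,h'$ and exchange $J$.

In the $S^x$ basis the two-spin ground state is
$\cos\alpha\,|{+}{+}\rangle+\sin\alpha\,|{-}{-}\rangle$. Here
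$\cos2\alpha=(h+h')/\rho$, $\sin2\alpha=J/2\rho$ and
$\rho^2=(h+h')^2+J^2/4$. One finds
$\chi^{-1}=2R^{-1}(H_o-zH_o^{-1})R^{-1}$, where
\[
H_o=\frac12\begin{pmatrix}\rho+h-h'&-J/2\\-J/2&\rho-h+h'\end{pmatrix},\qquad
R=\begin{pmatrix}\cos\alpha&\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},
\]
and $H_o$ is $\Hc-E_0$ on the two odd states. The diagonal element of
$\Gamma$ for the first spin is then
\[
\frac{\rho}{h+h'}\left[h^2-z+\frac{hJ^2}{4(h+h')}\right].
\]
Expanding in $J$, and bounding the remainder by Result 1, we obtain for the
film
\begin{equation}
\Sigma_{ij}=\delta_{ij}\sum_kJ_{ik}^2\left[\frac{h_i}{4(h_i+h_k)}
+\frac{h_i^2-z}{8(h_i+h_k)^2}\right]+O(\eps^3).
\label{second}
\end{equation}
As a check, for a uniform chain this gives
$\omega^2=h^2-hJ\cos q+J^2/4$ to second order, which is the exact dispersion
relation \cite{Pfeuty}.

We now return to layered couplings and make a Fourier transform with
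in-plane wave vector $\qp$, in units of the inverse lattice constant. The
matrices become $N\times N$ and symmetric, and they are real for real $z$
and real couplings. The matrix $D$ is tridiagonal, with $D_{nn}=a_n$ and
$D_{n,n+1}=-b_n$, where
\begin{equation}
a_n=h_n^2-2h_nJ_n\gamma,\qquad b_n=\tfrac12\sqrt{h_nh_{n+1}}\,K_n,\qquad
\gamma=\tfrac12(\cos q_x+\cos q_y).
\end{equation}
The part of $\Sigma$ of degree $k$ has norm at most $C(\eps/\eps_1)^k$.
Since its clusters are connected, it is a trigonometric polynomial of degree
at most $k$ in $\qp$, which is independent of $L$ once $L>2k+2$. The limit
$L\to\infty$ therefore exists uniformly and is analytic in $\qp$. We take
this limit from here on.

For $n<m$, Eq.~(\ref{cut}) applies to each of the $m-n$ planes that separate
layers $n$ and $m$. Thus $\Sigma_{nm}$ is divisible by
$K_n^3\cdots K_{m-1}^3$, and the maximum principle in the polydisc
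$|K_j|\leq\eps_1$ bounds the quotient. This gives:

\result{2}{The diagonal elements $\Sigma_{nn}$ are $O(\eps^2)$, and for
$n<m$
\begin{equation}
\Sigma_{nm}=s_{nm}\prod_{j=n}^{m-1}b_j^3,\qquad|s_{nm}|\leq C^{m-n}.
\label{tail}
\end{equation}
Both $\Sigma_{nn}$ and $s_{nm}$ are analytic functions of $z$ and of the
$K_j^2$.}

The third power in Eq.~(\ref{tail}) allows us to remove the long-range
elements altogether. Let $\Lambda=40$, and rescale the layers by
$\hat\Gamma_{nm}=\Gamma_{nm}\beta_m/\beta_n$, with $\beta_1=1$ and
$\beta_{n+1}=\Lambda\beta_n/b_n$. By Result 2, $\hat\Gamma$ is analytic in
the $K_j^2$, including at $K_j=0$, and
\begin{equation}
\hat\Gamma_{nm}=-\Lambda\,\delta_{m,n+1}+(a_n-z)\,\delta_{nm}+O(\eps^2).
\label{hat}
\end{equation}
The remainder has absolute row sums $O(\eps^2)$, and its elements with
$m\geq n+2$ are bounded by $(C\eps^2)^{m-n}$.

For each $m\geq3$ we look for a vector $v^{(m)}$ such that
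\begin{equation}
\begin{gathered}
v^{(m)}_1=0,\qquad v^{(m)}_m=1,\qquad v^{(m)}_n=0\quad(n>m),\\
(\hat\Gamma v^{(m)})_n=0\quad(1\leq n\leq m-2).
\end{gathered}
\label{col}
\end{equation}
These are $m-2$ equations for $v^{(m)}_2,\ldots,v^{(m)}_{m-1}$. Their matrix
has $-\Lambda$ on the diagonal and $a_n-z$ just below it, up to $O(\eps^2)$.
Since $|a_n-z|\leq19$, it is diagonally dominant, and its inverse has row
sums less than one. The inhomogeneous terms $\hat\Gamma_{nm}$ are
$O(\eps^4)$. Hence there is a unique solution, and $v_n^{(m)}=O(\eps^4)$ for
$n<m$, uniformly in $m$. For $v^{(1)}$ and $v^{(2)}$ we take the first two
unit vectors.

The matrix $W_{nm}=v_n^{(m)}\beta_n/\beta_m$ is upper triangular with unit
diagonal, and $|W_{nm}|\leq\eps^{m-n}$ for $m>n$. By Eq.~(\ref{col}),
$(\Gamma W)_{nm}=0$ for $m\geq n+2$. The same is then true of
${\bf A}=W^T\Gamma W$, because $W^T$ is lower triangular. But ${\bf A}$ is
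symmetric, so it is tridiagonal. We write $A_{nn}=\tilde a_n-z$ and
$A_{n,n+1}=-\tilde b_n$. Explicitly,
\begin{equation}
\begin{aligned}
\tilde b_n/b_n&=-(\hat\Gamma v^{(n+1)})_n/\Lambda=1+O(\eps^2),\\
\tilde a_n-z&=(\hat\Gamma v^{(n)})_n
+(b_{n-1}/\Lambda)^2\,v^{(n)}_{n-1}(\hat\Gamma v^{(n)})_{n-1}
=\Gamma_{nn}+O(\eps^6),
\end{aligned}
\label{entries}
\end{equation}
where the second term in the last line is absent for $n=1$.

These quantities are bounded analytic functions of the $K_j^2$ in a fixed
small polydisc, and they are local. To see this, put $K_j=0$. The matrix
$\hat\Gamma$ then consists of the blocks of two separate films and of the
single element $\hat\Gamma_{j,j+1}=-\Lambda$. For $m\leq j$,
Eq.~(\ref{col}) involves only the first film. For $m>j$, it is solved by the
vector of the second film, extended by zeros; row $j$ is satisfied, when it
is required, because that vector vanishes on the first layer of the second
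film. So $\tilde a_n$, and $\tilde b_n/b_n$ for $n\neq j$, take the values
that they have in the separate films.

It follows that the difference between $\tilde a_n$ and its value at
$K_{n-r}=0$ vanishes whenever one of $K_{n-r}^2,\ldots,K_{n-1}^2$ does. By
the maximum principle it is at most $(C\eps)^{2r}$. The same argument
applies on the other side of layer $n$, and to $\tilde b_n/b_n$. We arrive
at the central result.

\result{3}{For $|z|\leq\omega_*^2$ the exact Green's function is
\begin{equation}
G(\qp,z)=W{\bf A}^{-1}W^T,\qquad\det W=1,
\label{main}
\end{equation}
where ${\bf A}$ is the analytic tridiagonal matrix of Eq.~(\ref{entries}).
If two films, of any thicknesses, agree within the $2r-1$ layers centered on
layer $n$, their values of $\tilde a_n$ differ by at most $(C\eps)^{2r}$.
The same holds for $\tilde b_n/b_n$ if they agree within the $2r$ layers
centered on that bond.}

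The first and last rows of $W$ are unit vectors. Hence $G_{11}$, $G_{NN}$
and $G_{1N}$ are equal to the corresponding elements of ${\bf A}^{-1}$.

\section{Surface and impurity modes}

According to Eq.~(\ref{main}), the exact SW frequencies are the solutions of
\begin{equation}
\det{\bf A}(\qp,\omega^2)=0 .
\label{det}
\end{equation}
We have ${\bf A}=D-z+O(\eps^2)$ and, by Cauchy's estimate,
$\partial_z{\bf A}=-1+O(\eps^2)$. If ${\bf A}y=0$ with $y\neq0$, the
imaginary part of $y^\dagger{\bf A}y=0$ gives
$|{\rm Im}\,z|\leq C\eps^2|{\rm Im}\,z|$, so all the roots are real.

For real $z$ the matrix ${\bf A}$ is real and all the $\tilde b_n$ are
positive. An eigenvector is then fixed by its first component, so the
eigenvalues $\mu_1<\cdots<\mu_N$ are distinct. Each has slope $-1+O(\eps^2)$
as a function of $z$, is positive for $z\leq0$ and is negative at
$z=\omega_*^2$. Each therefore has one simple zero $z_k=\omega_k^2$.

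To bound the distance between these zeros, we take the residue of
$[({\bf A}-\mu)^{-1}]_{1N}=\prod_n\tilde b_n/\prod_l(\mu_l-\mu)$ at
$\mu=\mu_k$. For the normalized eigenvector $y$ this gives
\begin{equation}
y_1y_N\prod_{l\neq k}(\mu_l-\mu_k)=\prod_{n=1}^{N-1}\tilde b_n .
\label{res}
\end{equation}
Here $|y_1y_N|\leq1/2$ and $|\mu_l-\mu_k|\leq9$, so that
$\mu_{k+1}(z_k)\geq2\cdot9^{2-N}\prod_n\tilde b_n$. The slope of $\mu_{k+1}$
is less than $2$ in magnitude, and we obtain:

\result{4}{For any thickness and any layer parameters obeying
Eq.~(\ref{range}), with $\eps$ small, $G$ has exactly $N$ poles in
$|z|\leq\omega_*^2$. The branches $\omega_k(\qp)$ are real and analytic, and
lie within $O(\eps^2)$ of the RPA branches. At every wave vector
\begin{equation}
\omega_{k+1}^2-\omega_k^2\geq\prod_{n=1}^{N-1}\frac{b_n}{10}>0 .
\end{equation}
Every mode has nonzero weight on both surfaces.}

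The sign in Eq.~(\ref{res}) shows also that, in a film with mirror symmetry,
the branches are alternately symmetric and antisymmetric.

Let us now specialize to the film of Ref.~\cite{Leite}. The bulk has
parameters $h$ and $J$. The two surfaces have $h_S$ and $J_S$, and couple to
the bulk through $J_S'$. The impurity layer $p$ has $h_I$, $J_I$ and $J_I'$.
We take either $3\leq p\leq N-2$, or $p=N\geq3$, in which case the impurity
layer replaces one surface. The ratios of the exchange constants are fixed
and positive, and the constants may now depend on them, so that $\eps$ is of
order $J$. We denote by $a_S$ and $a_I$ the values of $a_n$ in the defect
layers, and write
\[
b=\tfrac12hJ,\qquad b_S=\tfrac12\sqrt{hh_S}\,J_S',\qquad
b_I=\tfrac12\sqrt{hh_I}\,J_I' .
\]

By Result 3, $\tilde a_n$ and $\tilde b_n$ have limits $\bar a$ and $\bar b$
deep inside a pure film. From Eqs.~(\ref{second}) and (\ref{entries}),
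\begin{equation}
\bar a=h^2-2hJ\gamma+\frac{3J^2}{4}\left(1+\frac{h^2-z}{4h^2}\right)+O(J^3),
\qquad\bar b=b\,[1+O(J^2)] .
\end{equation}
The exact attenuation factor $x$ is defined by
\begin{equation}
d\equiv\frac{\bar a(\qp,z)-z}{\bar b(\qp,z)}=x+x^{-1},\qquad|x|\leq1,
\label{x}
\end{equation}
and $\partial_zd=-[1+O(J^2)]/b$. On a slab of $\ell$ bulk layers between two
defect layers, ${\bf A}$ reduces to
\begin{equation}
{\bf A}_{\rm slab}=\bar b\,{\bf A}_0+{\bf\Delta},\qquad
[A_0]_{nm}=d\,\delta_{nm}-\delta_{n,m+1}-\delta_{n,m-1}.
\end{equation}
The elements of ${\bf\Delta}$ at distance $r\geq1$ from the nearest defect
layer are at most $(CJ)^{2r}$. The perturbation due to the defects thus has
a trace norm bounded independently of $N$, and does not affect the density
of modes per layer as $N\to\infty$. The exact bulk band is therefore the
interval $|d|\leq2$. We call a mode localized if it lies outside this band.

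Since $\det{\bf A}_0=x^{-\ell}(1-x^{2\ell+2})/(1-x^2)$, the corner elements
of ${\bf A}_0^{-1}$ are
\begin{equation}
g_\ell=[A_0^{-1}]_{11}=x\,\frac{1-x^{2\ell}}{1-x^{2\ell+2}},\qquad
u_\ell=[A_0^{-1}]_{1\ell}=x^\ell\,\frac{1-x^2}{1-x^{2\ell+2}} .
\end{equation}
For real $d\geq2$, and a vector $y$ that vanishes outside the slab, the
Schwarz inequality gives
$y_n^2\leq r\sum_m(y_{m+1}-y_m)^2\leq r\,y^T{\bf A}_0y$, where $r$ is the
distance from $n$ to the nearest defect layer. Summing over the elements of
${\bf\Delta}$, we find
\begin{equation}
|y^T{\bf\Delta}y|\leq CJ\,\bar b\,|y^T{\bf A}_0y| .
\label{hardy}
\end{equation}
The substitution $y_n\to(-1)^ny_n$ gives the same bound for $d\leq-2$. Thus
${\bf A}_{\rm slab}$ is positive definite below the band and negative
definite above it, edges included.

We can therefore eliminate the slabs from Eq.~(\ref{det}). What remains is
the Schur complement ${\bf F}$ on the defect layers. By Eq.~(\ref{hardy}),
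and since $|g_\ell|\leq1$, the corner elements of ${\bf A}_{\rm slab}^{-1}$
differ by $O(1)$ from $g_\ell/b$ and $u_\ell/b$. For an interior impurity
layer, with $\ell_1=p-2$ and $\ell_2=N-p-1$, this gives
\begin{equation}
\begin{gathered}
{\bf F}=\begin{pmatrix}f_1&-t_1&0\\-t_1&f_I&-t_2\\0&-t_2&f_2\end{pmatrix},
\qquad t_k=\frac{b_Sb_I}{b}\,u_{\ell_k}+O(J^2),\\
f_k=a_S-z-\frac{b_S^2}{b}\,g_{\ell_k}+O(J^2),\qquad
f_I=a_I-z-\frac{b_I^2}{b}\,(g_{\ell_1}+g_{\ell_2})+O(J^2).
\end{gathered}
\label{F}
\end{equation}
For $p=N$ one deletes the last row and column and the term $g_{\ell_2}$. The
number of roots below $z$ equals the number of negative eigenvalues of
${\bf A}(z)$, and this number is the sum of those for the slabs and for
${\bf F}$. Hence:

\result{5}{The localized modes are the roots of $\det{\bf F}=0$ with
$|d|>2$. The number of modes below the band is the number of negative
eigenvalues of ${\bf F}$ at $d=2$. The number above the band is the number
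of positive eigenvalues of ${\bf F}$ at $d=-2$. There are at most three on
either side, or two if $p=N$, whatever the thickness.}

To describe the crossover we need $t_k$ with a small relative error. Fix
$\eta>0$, on which the constants may now depend, and let ${\mathcal I}$ be
an interval in $[0,\omega_*^2]$ on which $|d|\geq2+\eta$. For complex $z$
within a small multiple of $J$ from ${\mathcal I}$, the operator norm of
$(\bar b{\bf A}_0)^{-1}$ is $O(1/J)$, and the trace norm of ${\bf\Delta}$ is
$O(J^2)$. Thus Eq.~(\ref{F}) remains valid there, and
$\det[1+(\bar b{\bf A}_0)^{-1}{\bf\Delta}]=1+O(J)$. Also
$\prod_n(\tilde b_n/\bar b)=1+O(J^2)$ along the slab. Cramer's rule,
$[A_{\rm slab}^{-1}]_{1\ell}=\prod_n\tilde b_n/\det{\bf A}_{\rm slab}$, now
gives
\begin{equation}
t_k=\frac{b_Sb_I}{b}\,u_{\ell_k}\,[1+O(J)],
\label{t}
\end{equation}
uniformly in $\ell_k$. The same rule gives
$[A_{\rm slab}^{-1}]_{1r}=O(|x|^r/J)$. Together with the bound on $W$, this
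shows that the modes in ${\mathcal I}$ do decay exponentially away from the
defect layers.

We treat the two geometries of Ref.~\cite{Leite} together. In case (a) the
impurity layer is one of the surfaces, and we put $\ell=N-2$, $\nu=1$,
$f_S=f_1$ and $t^2=t_1^2$. Then $\det{\bf F}=f_Sf_I-t^2$. In case (b) it is
the central layer, and we put $\ell=(N-3)/2$, $\nu=2$ and $t^2=t_1t_2$.

In case (b) the matrix ${\bf F}$ need not have mirror symmetry, since $W$
was constructed from one side. However, the corner elements of
${\bf F}^{-1}$ are those of $G$. The equality $G_{11}=G_{NN}$ thus implies
$f_1f_I-t_1^2=f_2f_I-t_2^2$. If we define
\[
f_S=\frac{t_2f_1+t_1f_2}{t_1+t_2},
\]
both sides of that identity equal $f_Sf_I-t^2$. Using
$f_I\det{\bf F}=(f_1f_I-t_1^2)(f_2f_I-t_2^2)-t^4$, we obtain exactly
\begin{equation}
\det{\bf F}=f_S\,(f_Sf_I-2t^2),\qquad G_{11}-G_{1N}=1/f_S .
\label{factor}
\end{equation}
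So the zero of $f_S$ is the antisymmetric surface mode, and the other factor
gives the symmetric modes.

By Eq.~(\ref{t}), $f_S=f_1+O(J^2)$ in the complex neighborhood of
${\mathcal I}$. Cauchy's estimate then gives, in both cases,
\begin{equation}
-\partial_zf_S=1+\frac{b_S^2}{b^2}\,\zeta_\ell+O(J),\qquad
-\partial_zf_I=1+\nu\,\frac{b_I^2}{b^2}\,\zeta_\ell+O(J),
\label{slope}
\end{equation}
where
$\zeta_\ell=-\partial g_\ell/\partial d=[A_0^{-2}]_{11}
=x^2/(1-x^2)+O(\ell x^{2\ell})$ is positive. Suppose that $f_S$ and $f_I$
vanish in ${\mathcal I}$, at $z=E_S$ and $z=E_I$. These are the surface and
impurity levels before they mix. The weights $Z_S(z)=(E_S-z)/f_S$ and
$Z_I(z)=(E_I-z)/f_I$ are the reciprocals of the mean values of the slopes
(\ref{slope}) between $z$ and the level. The equation $f_Sf_I=\nu t^2$
becomes
\begin{equation}
(z-E_S)(z-E_I)=\theta^2(z),\qquad
\theta=\sqrt{\nu Z_SZ_I}\;\frac{b_Sb_I}{b}\,|u_\ell|\,[1+O(J)] .
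\label{cross}
\end{equation}
Let the distance of both levels from the ends of ${\mathcal I}$ exceed
$\max\theta$. Then Eq.~(\ref{cross}) has one root below both levels and one
above both, and by Result 5 it has no others in ${\mathcal I}$.

Finally, let $x_0<1$ be the largest value of $|x|$ on ${\mathcal I}$. We
have $\theta=O(Jx_0^\ell)$, while the logarithmic derivative of $u_\ell$
with respect to $z$ is $O(\ell/J)$. When the two levels coincide, we may
therefore evaluate $u_\ell$ and the weights at the common level, at the cost
of a relative error $O(\ell x_0^\ell)$. We conclude:

\result{6}{Under these conditions the mixed surface and impurity modes are
given by
\begin{equation}
\omega_\pm^2=\frac{E_S+E_I}{2}\pm
\left[\frac{(E_S-E_I)^2}{4}+\theta^2(\omega_\pm^2)\right]^{1/2}.
\label{branches}
\end{equation}
In case (b) there is also an antisymmetric mode at $\omega^2=E_S$, strictly
between them. At the crossover $E_S=E_I=E$,
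\begin{equation}
\omega_\pm^2-E=\pm\frac{\sqrt\nu\;b\,b_Sb_I\,(1-x^2)^2\,|x|^\ell\,
\left[1+O(J)+O(\ell x_0^\ell)\right]}
{\left\{[b^2(1-x^2)+b_S^2x^2]\,[b^2(1-x^2)+\nu b_I^2x^2]\right\}^{1/2}},
\label{gap}
\end{equation}
where $x$ is given by Eq.~(\ref{x}) at $z=E$.}

The levels $E_S$ and $E_I$ are continuous in $\qp$. They lie within $O(J^2)$
of their RPA values, because $d$ differs from its RPA value by $O(J)$.
Suppose that the RPA levels pass through each other in ${\mathcal I}$ as
$\qp$ varies, with a difference exceeding $CJ^2$ on either side. Then the
exact levels do so too, and Eq.~(\ref{gap}) is the gap at that point.

In case (b), Eq.~(\ref{cross}) also describes the splitting of the two
surface modes. When $|E_S-E_I|\gg\theta$, the symmetric mode lies at a
distance close to $\theta^2/|E_S-E_I|$ from the antisymmetric one. This is
proportional to $|x|^{N-3}$ and never vanishes, so branches that look
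degenerate on a plot are in fact split. At the crossover the splitting grows
to $\theta$, which is proportional to $|x|^{(N-3)/2}$. The three modes are
then equally spaced, within the accuracy of Eq.~(\ref{gap}). The effect of
the impurity layer observed in Ref.~\cite{Leite} is thus a halving of the
exponent of the splitting.

It matters that $x$ in these formulas is the exact attenuation factor. As an
example, let $h_S=h$, $J_S'=J$ and $|4\gamma(J_S/J-1)|>1$, and let the slab
be thick. By Eq.~(\ref{second}), ${\bf\Delta}$ is then $O(J^3)$ near the
surface. The condition $f_S=0$ becomes $\bar b/x=\bar a-\tilde a_1+O(J^3)$,
up to exponentially small terms, or
\begin{equation}
\frac1x=4\gamma\left(\frac{J_S}{J}-1\right)+\frac{5J^2-4J_S^2}{4hJ}+O(J^2).
\end{equation}
The RPA retains only the first term. Unless $4J_S^2=5J^2$, its value for the
gap is therefore wrong by a factor that is exponential in $\ell J/h$,
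although the frequencies themselves are accurate to $O(J^2)$.

\section{Conclusions}

We have shown that the exact Green's function of a layered transverse Ising
film in a strong field reduces to the inverse of a tridiagonal matrix with
local, frequency-dependent elements. The reduction is possible because the
self-energy vanishes to third order in every interlayer coupling that it
crosses. It implies that the $N$ spin wave branches never touch, for any
arrangement of impurity layers. For a single impurity layer it yields the
number of localized modes, the gap at the crossover and the splitting of the
surface modes, with errors that do not grow with the thickness. The mode
repulsion and the lifting of the surface degeneracy, previously found
numerically within the RPA, are therefore properties of the quantum model
itself. Their size is governed by a renormalized attenuation factor.

The proofs require $T=0$, fields that differ by less than a factor of three,
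and a small ratio of exchange to field. The field ratios $1.35$ to $1.5$
used for the dispersion curves of Ref.~\cite{Leite} are allowed. We have not
evaluated the threshold for $J/h$, and we do not claim that it reaches the
values used in numerical work. At $T>0$ the modes are expected to acquire a
width, and we have proved nothing about that case. The behavior near the
critical field, and that of impurity modes lying in the three-magnon
continuum, also remain open.

\end{document}
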